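\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
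\numberwithin{equation}{section}

\title[The sharp decay condition for stability of the Ricci flow]{The sharp decay condition for stability of the Ricci flow on ALE spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast a perturbation of a non-flat, linearly stable, integrable Ricci-flat ALE metric has to decay for the Ricci flow to be stable. Stability holds at every decay rate $0<\ell<n$ and in $L^p\cap L^\infty$ for every $1<p<\infty$. This extends theorems of Stolarski-Waldron ($1<\ell<n-2$) and Kr\"oncke-Petersen ($1<p<n$). The threshold is a Dini condition at infinity. In particular, every such metric is unstable in $L^\infty$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The stationary solutions of the \emph{Ricci flow}
$$\frac{\p g}{\p t}=-2\Ric(g)$$
are the Ricci-flat metrics. One calls such a metric \emph{dynamically stable} if small perturbations of it stay small along the flow. On a non-compact manifold this property depends on how quickly the perturbations are required to decay. How much decay is needed?

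On closed manifolds the stability problem is well understood. {\v S}e{\v s}um \cite{Ses06} showed that linear stability and integrability imply dynamical stability, and Haslhofer-M\"uller \cite{HM14} treated the non-integrable case by means of Perelman's $\lambda$-functional. On Euclidean space no decay is needed at all: Koch-Lamm \cite{KL12} proved stability in $L^\infty$.

For Ricci-flat asymptotically locally Euclidean (ALE) spaces, the first result is due to Deruelle-Kr\"oncke \cite{DK21}, who obtained $L^2\cap L^\infty$-stability in the linearly stable and integrable case. Kr\"oncke-Petersen \cite{KP20} reached $L^p\cap L^\infty$ for $1<p<n$ in the presence of a parallel spinor. Deruelle-Ozuch \cite{DO23} used a \L ojasiewicz inequality to handle perturbations decaying like $r^{-\ell}$ with $\frac{n-2}{2}<\ell<n-2$, for $n\ge5$. Most recently, Stolarski-Waldron \cite[Theorem 1.1]{SW26} proved stability in the weighted H\"older space $C^{2,\gamma}_{-\ell}$ for $n-\mu+1<\ell<n-2$, where $\mu\in\{n-1,n\}$ is the decay rate of the $L^2$-kernel of the Lichnerowicz Laplacian. All of these results require decay faster than $r^{-1}$, pointwise or on average. At slower rates, the available bounds for the speed of the flow along the moduli space are not integrable in time; see \cite[\S1.2]{KP20}.

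We show that any positive rate suffices.

\begin{thm}\label{thm:holder}
Let $(M^n,g_0)$, $n\ge4$, be a non-flat Ricci-flat ALE manifold such that
\begin{enumerate}
\item $g_0$ is linearly stable, and
\item $g_0$ has integrable deformations (Definition \ref{defn:hyp}).
\end{enumerate}
Let $\gamma\in(0,1)$ and $0<\ell<n$. There is $C>0$ such that the following holds for all small $\eps>0$. If $\|g(0)-g_0\|_{C^{2,\gamma}_{-\ell}}\le\eps$, then the Ricci-DeTurck flow $g(t)$ with reference metric $g_0$ exists for all $t\ge0$, and
\begin{equation}\label{main:holder}
\sup_{t\ge0}\|g(t)-g_0\|_{C^{2,\gamma}_{-\ell}}\le C\eps .
\end{equation}
It converges to a gauged Ricci-flat ALE metric $g_\infty$, with
\begin{equation}\label{main:rate}
\|g(t)-g_\infty\|_{C^j(M)}\le C_j\,\eps\,t^{-\ell/2}\qquad(t\ge1,\ j\ge0).
\end{equation}

Moreover, there are diffeomorphisms $\theta_t$, converging in $C^\infty_{loc}$ to a diffeomorphism $\theta_\infty$, for which $\theta_t^*g(t)$ is a Ricci flow. Its limit satisfies $\|\theta_\infty^*g_\infty-g_0\|_{C^{0,\gamma}_{-\ell}}\le C\eps$.
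\end{thm}

\begin{rmk}
We compare the statement with \cite[Theorem 1.1]{SW26}.
\begin{itemize}
\item In dimension four, the range of weights grows from $(1,2)$ to $(0,4)$. By Theorem \ref{thm:sharp} below, the range $(0,n)$ is optimal in every dimension.
\item No decay hypothesis is imposed on the kernel. One always has $\mu=n$ (Corollary \ref{cor:kernel}), as is implicit in \cite{KS22}.
\item The rate \eqref{main:rate} is that of the Euclidean heat equation. The rate in \cite[Corollary 7.2]{SW26} is $t^{-(\ell-\ell')/2}$, where $\ell'>\max\{0,2-\ell\}$ if $\mu=n$.
\item We retain the hypotheses (1) and (2). They hold for every Calabi-Yau ALE space \cite{DWW05,DK21}, including the Eguchi-Hanson space and all of Kronheimer's gravitational instantons.
\end{itemize}
\end{rmk}

The restriction $p<n$ in \cite{KP20} and \cite[Theorem 1.3]{SW26} can be removed as well.

\begin{thm}\label{thm:Lp}
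Let $(M^n,g_0)$ be as in Theorem \ref{thm:holder} and let $1<p<\infty$. If $g(0)$ is continuous and $\|g(0)-g_0\|_{L^p\cap L^\infty}\le\eps$ with $\eps$ small, then the Ricci-DeTurck flow exists for all $t\ge0$, and
\begin{equation}\label{main:Lp}
\sup_{t\ge0}\|g(t)-g_0\|_{L^p\cap L^\infty}\le C\eps .
\end{equation}
It converges in $L^p$ to a gauged Ricci-flat ALE metric $g_\infty$, and \eqref{main:rate} holds with $\ell=n/p$.
\end{thm}

Both theorems are derived from a stability result in a larger space. With $\rho\ge1$ a regularized distance function, define the \emph{Dini norm}
$$\|h\|_{\calD}:=\|h\|_{L^\infty}+\int_M|h|\,\rho^{-n}\,dV_{g_0}.$$

\begin{thm}\label{thm:dini}
Let $(M^n,g_0)$ be as in Theorem \ref{thm:holder}. If $g(0)$ is continuous and $\|g(0)-g_0\|_{\calD}\le\eps$ with $\eps$ small, then the Ricci-DeTurck flow exists for all $t\ge0$, satisfies $\|g(t)-g_0\|_{L^\infty}\le C\eps$, and converges in $C^\infty_{loc}$ to a gauged Ricci-flat ALE metric $g_\infty$.

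Moreover, there are diffeomorphisms $\theta_t$, $t>0$, converging in $C^\infty_{loc}$ to a diffeomorphism $\theta_\infty$, for which $\theta_t^*g(t)$ is a Ricci flow.
\end{thm}

In particular, perturbations bounded by a small multiple of a bounded profile $\omega(\rho)$ are stable whenever $\int_1^\infty\omega(r)\frac{dr}{r}<\infty$. This condition is also necessary, even if one works modulo diffeomorphisms.

\begin{thm}\label{thm:sharp}
Let $(M^n,g_0)$ be as in Theorem \ref{thm:holder}.
\begin{enumerate}
\item[(a)] There is $c>0$ with the following property. Let $\omega:[1,\infty)\to(0,1]$ be continuous with $\int_1^\infty\omega(r)\frac{dr}{r}=\infty$. Then there are smooth, compactly supported tensors $h_i$ with $|h_i|\le\omega(\rho)/i$ such that the flow starting at $g_0+h_i$ converges to a Ricci-flat metric $g_{i,\infty}$ with
$$\max_M|\Rm(g_{i,\infty})|_{g_{i,\infty}}\ge(1+c)\max_M|\Rm(g_0)|_{g_0}.$$
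For $\omega\equiv1$ one can arrange that $h_i\to0$ in $C^j_0$ for every $j$. Thus $g_0$ is unstable for $\ell=0$ and for $p=\infty$.
\item[(b)] The estimate \eqref{main:holder} fails for every $\ell\ge n$, and \eqref{main:Lp} fails for $p=1$.
\end{enumerate}
\end{thm}

We keep the strategy of \cite{SW26}, which is to bound $\p_tg$ by a blow-up argument combining an almost-orthogonality property with a Liouville theorem of Brendle-Kapouleas \cite{BK17}. The new point is the following. Near the core of $M$, a slowly decaying perturbation looks at late times like a \emph{bounded} element of the kernel of the Lichnerowicz Laplacian. These bounded elements turn out to be integrable too, since they come from harmonic maps that are linear at infinity. Linearizing at the resulting larger family of stationary metrics removes the quadratic error that forces $\ell>1$. A cancellation in the leading term of the $L^2$-kernel then removes the remaining logarithms. The outcome is a scale-invariant interior estimate, valid on arbitrarily large parabolic cylinders around the core (Theorem \ref{thm:interior}), in the spirit of the large-scale regularity theory of Avellaneda-Lin \cite{AL87}.

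The instability in Theorem \ref{thm:sharp}(a) occurs because the surrounding curvature changes the size of the core. This mechanism is known from the gluing constructions of \cite{Biq13,BK17,DO24}. We measure its effect with the scaling deformation of Biquard-Hein \cite{BH23}.

Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:bounded} constructs the larger family of stationary metrics. In Section \ref{sec:ao} we prove the almost-orthogonality estimate, and in Section \ref{sec:parabolic} the interior estimate. Theorem \ref{thm:dini} is proved in Section \ref{sec:dini}, Theorems \ref{thm:holder} and \ref{thm:Lp} in Section \ref{sec:rates}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. The appendix collects the Gaussian estimates that we use.

\section{Geometric preliminaries}\label{sec:prelim}

\subsection{ALE manifolds}

A complete connected manifold $(M^n,g_0)$ is \emph{ALE of order $s>0$} if the complement of a compact set, called the \emph{end}, is identified with $\{x\in\R^n:|x|>R_0\}/\Gamma$ so that $\p^j(g_0-g_E)=O(|x|^{-s-j})$ for all $j$. Here $g_E$ is the Euclidean metric and $\Gamma<SO(n)$ is finite and acts freely on $\R^n\setminus\{0\}$. We view tensors on the end as $\Gamma$-invariant tensors on $\{|x|>R_0\}$.

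From now on $g_0$ is Ricci-flat and not flat, and $n\ge4$. Kr\"oncke-Szab\'o \cite{KS22}, completing an argument of Cheeger-Tian \cite{CT94}, proved that every Ricci-flat ALE manifold has order $n$ in suitable coordinates. We use these coordinates. By Bishop-Gromov, $\Gamma\neq\{1\}$, so \emph{$\Gamma$ fixes no nonzero vector}.

Norms, integrals, the $L^2$-product $(\cdot,\cdot)$, and $\nabla,\Delta,\Rm$ refer to $g_0$ unless otherwise indicated. Fix a smooth function $\rho\ge1$ with $|\nabla\rho|\le2$ and, after enlarging $R_0$, with $\rho=|x|$ on the end. Put
$$B_R=\{\rho<R\},\qquad P_R=B_R\times(-R^2,0],\qquad P(x,t,r)=B(x,r)\times(t-r^2,t],$$
where $B(x,r)$ is a metric ball. Fix $c_0\in(0,\frac1{100})$ such that the injectivity radius at each $x$ exceeds $2c_0\rho(x)$. Fix also a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[\frac34,\infty)$, and set $\chi_R=\chi(\rho/R)$. Let $\xi=1-\chi_{4R_0}$.

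We write $F=O_\infty(\Lambda\rho^{-s})$ if $|\nabla^jF|\le C_j\Lambda\rho^{-s-j}$ for all $j\ge0$. Thus $\Rm=O_\infty(\rho^{-n-2})$. The weighted norms are
$$\|F\|_{C^j_{-\delta}}=\sum_{i\le j}\sup_M\rho^{\delta+i}|\nabla^iF|,\qquad
\|F\|_{C^{j,\gamma}_{-\delta}}=\|F\|_{C^j_{-\delta}}+\sup_x\rho(x)^{\delta+j+\gamma}[\nabla^jF]_{\gamma,B(x,c_0\rho(x))}.$$
They are equivalent to those of \cite{SW26}.

The Green's function of $g_0$ is comparable to $d(x,y)^{2-n}$ \cite{LY86}. For $0<\delta<n-2$ it yields a function $\phi_\delta=O_\infty(\rho^{-\delta})$ with $\phi_\delta\ge c\rho^{-\delta}$ and $\Delta\phi_\delta=-\rho^{-\delta-2}$. Using $\phi_\delta$ as a barrier, together with Kato's inequality and Schauder estimates, one sees that on every tensor bundle
\begin{equation}\label{iso}
\Delta:C^{j+2,\gamma}_{-\delta}\to C^{j,\gamma}_{-\delta-2}\quad\text{is an isomorphism for }0<\delta<n-2 .
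\end{equation}
If $\|g-g_0\|_{C^2_0}$ is small, then $\phi=\phi_{1/2}$ satisfies
\begin{equation}\label{phi}
\Delta_g\phi+|\Ric(g)|_g\,\phi\le-\tfrac12\rho^{-5/2}.
\end{equation}

\subsection{The Ricci-DeTurck operator}

For a metric $g$ we always write $h=g-g_0$. Let
$$V^k=g^{pq}\big(\Gamma(g)^k_{pq}-\Gamma(g_0)^k_{pq}\big),\qquad\calM(g)=-2\Ric(g)+\Lie_Vg .$$
A \emph{flow} will mean a solution of the Ricci-DeTurck equation $\p_tg=\calM(g)$. A metric is \emph{gauged Ricci-flat} if $\Ric(g)=0$ and $V=0$. We treat $\calM$ and $\Ric$ simultaneously: the letter $\calN$ stands for either operator, and
$$U:=\big(\calM(g),\Ric(g)\big).$$
Put $\Delta_{g,g_0}=g^{pq}\nabla_p\nabla_q$ and $\Box=\p_t-\Delta_{g,g_0}$. Let $\beta_g=\div_g-\frac12d\tr_g$ be the Bianchi operator and $L_g$ the Lichnerowicz Laplacian, and write $L=L_{g_0}=d\calM_{g_0}$.

Below, $*$ denotes a contraction whose coefficients are smooth functions of the metrics involved, and $\Theta(g)$ stands for terms of the form $\nabla^2g$, $\nabla g*\nabla g$ or $\Rm$. By \cite[Lemma 2.1]{Shi89},
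\begin{equation}\label{Mform}
\calM(g)=\Delta_{g,g_0}h+\nabla h*\nabla h+\Rm*h ,
\end{equation}
and $\Ric(g)$ has the same form with a different second-order term. For $g=\bar g+k$, it follows that
\begin{align}
\calM(g)-\calM(\bar g)&=\Delta_{g,g_0}k+\nabla k*\nabla k+\nabla\bar g*\nabla k+\Theta(\bar g)*k,\label{diff}\\
\calN(g)-\calN(\bar g)-d\calN_{\bar g}k&=k*\nabla^2k+\nabla k*\nabla k+\nabla\bar g*k*\nabla k+\Theta(\bar g)*k*k.\label{taylor}
\end{align}
If $\bar g$ is gauged Ricci-flat, then
\begin{equation}\label{lin}
-2\,d\Ric_{\bar g}k=L_{\bar g}k-\Lie_{\beta_{\bar g}k}\,\bar g,\qquad d\calM_{\bar g}k=-2\,d\Ric_{\bar g}k+\Lie_{dV_{\bar g}k}\,\bar g .
\end{equation}
Along a flow we have $\p_t\calM=d\calM_g(\calM)$ and $\p_t\Ric=L_g\Ric+\Lie_V\Ric$. Hence $U$ solves a linear system
\begin{equation}\label{Ueq}
\Box U=\nabla g*\nabla U+\Theta(g)*U,
\end{equation}
whose coefficients at $g=g_0$ are those of $\p_tU=LU$. Finally, the Ricci and Bianchi identities, applied to $\Lie_Vg=\calM+2\Ric$, give
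\begin{equation}\label{Veq}
|(\nabla^g)^2V|\le C|\nabla^gU|+C|\Rm(g)||V|,\qquad\Delta_gV+\Ric(g)V=\beta_g\calM(g).
\end{equation}

\begin{lemma}\label{lem:local}
There is $\eps_0>0$ as follows. Let $g,\bar g$ be flows on $P=P(x,t,r)$, with $r\le c_0\rho(x)$, that are $\eps_0$-close to $g_0$ in $L^\infty$. Then at $(x,t)$, for all $j\ge0$,
$$r^j|\nabla^j(g-\bar g)|\le\frac{C_j}{r^{n+2}}\int_P|g-\bar g|,\qquad
r^j|\nabla^jU|\le C_j\min\Big\{\sup_P|U|,\ \frac1{r^{n+4}}\int_P|h|\Big\}.$$
\end{lemma}

\begin{proof}
After rescaling to $r=1$, the metric $g_0$ has uniformly bounded geometry on $B(x,r)$. The interior estimates of \cite[\S4]{Sim02} bound all derivatives of $g$ and $\bar g$ on the half-size cylinder. There \eqref{diff} and \eqref{Ueq} are linear parabolic systems for $g-\bar g$ and $U$ with smoothly bounded coefficients, and linear interior estimates apply. For the last bound, take $\bar g=g_0$ and use \eqref{Mform} and its analogue for $\Ric$.
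\end{proof}

We will decrease $\eps_0$ finitely many times. For short-time existence we use Simon's theorem \cite{Sim02}: for each small $\eps'>0$ there is $T_0>0$ such that any continuous metric with $\|h\|_{L^\infty}\le\eps'/C(n)$ is the initial value of a flow on $M\times[0,T_0]$ which is continuous, is smooth for $t>0$, and has $|h|\le\eps'$. The flows in our theorems are obtained by applying this repeatedly. For $C^{2,\gamma}$ initial data we take the classical bounded-curvature solution.

\begin{lemma}[cf.\ \cite{DK21}]\label{lem:static}
If $\calM(g)=0$ on $M$ and $\|h\|_{L^\infty}$ is small, then $g$ is gauged Ricci-flat.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local}, $h$ is small in $C^2_0$, so $|V|/\phi\to0$ at infinity. By \eqref{Veq}, $\Delta_g|V|_g+|\Ric(g)|_g|V|_g\ge0$. In view of \eqref{phi}, the function $|V|_g/\phi$ has no positive maximum. Thus $V=0$.
\end{proof}

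\subsection{The kernel of the Lichnerowicz Laplacian}

The next lemma is the linear fact behind the order-$n$ theorem of \cite{CT94,KS22}. We include a proof because we need uniform constants.

\begin{lemma}\label{lem:decay}
Let $b$ be a constant $\Gamma$-invariant metric on $\R^n$ with $\frac12g_E\le b\le2g_E$. Let $s_0>0$, and let $s\in(0,n+1)$ be a non-integer. Suppose a symmetric $2$-tensor $k$ on the end satisfies
$$k=O_\infty(\rho^{-s_0}),\qquad\Delta_bk=O_\infty(\rho^{-s-2}),\qquad\beta_bk=O_\infty(\rho^{-s-1}).$$
If $s<n$, then $k=O_\infty(\rho^{-s})$. If $s>n$, then
$$k=c^{pq}\,\p_p\p_q|x|_b^{2-n}+O_\infty(\rho^{-s})$$
for unique constant tensors $c^{pq}=c^{qp}$ with $b_{pq}c^{pq}=0$. The resulting bounds depend only on $n,s_0,s,R_0$ and the assumed bounds.
\end{lemma}

\begin{proof}
A linear change of variables commuting with $\Gamma$ reduces us to $b=g_E$. Since $s$ is not an integer, there is $k'=O_\infty(\rho^{-s})$ with $\Delta_bk'=\Delta_bk$; see \cite[\S1]{Bar86}. Expand the decaying harmonic tensor $k-k'$ in spherical harmonics. This writes $k$, up to $O_\infty(\rho^{-s})$, as a sum of homogeneous harmonic tensors $H$ with integer degrees in $(-s,2-n]$. Each $H$ is determined by $k$, so it is $\Gamma$-invariant and satisfies $\beta_bH=0$. Equivalently, $\bar H=H-\frac12(\tr H)g_E$ is divergence-free. We must show that $\bar H=0$ in degrees $2-n$ and $1-n$.

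Let $G=|x|^{2-n}$. If $\bar H_{ij}=c_{ij}G$, then $c_{ij}\p_iG=0$ gives $c=0$. If $\bar H_{ij}=c_{ijm}\p_mG$, then $c_{ijm}\p_i\p_mG=0$ gives $c_{ijm}+c_{mji}=v_j\delta_{im}$ for some vector $v$. This vector is fixed by $\Gamma$, so $v=0$. Now $c_{ijm}$ is symmetric in $i,j$ and skew in $i,m$, and therefore vanishes.
\end{proof}

\begin{cor}\label{cor:kernel}
Let $g$ be a Ricci-flat metric on $M$ with $|h|\le\frac12$, $h=O_\infty(1)$, and $g-b=O_\infty(\rho^{-3/2})$ on the end, with $b$ as above. If $L_ge=0$ and $e=O(\rho^{-s_0})$ for some $s_0>0$, then $\tr_ge=0$, $\div_ge=0$, and
$$e=c^{pq}\,\p_p\p_q|x|_b^{2-n}+O_\infty(\rho^{-n-1/2}).$$
The bounds depend only on $g_0$, $s_0$ and the assumed bounds.
\end{cor}

\begin{proof}
Interior estimates give $e=O_\infty(\rho^{-s_0})$. Since $g$ is Ricci-flat, $\tr_ge$ and $\div_ge$ are annihilated by $\Delta_g$. They decay, so they vanish by the maximum principle. If $e=O_\infty(\rho^{-s'})$, then Lemma \ref{lem:decay} applies for any non-integer $s\le s'+\frac32$ below $n+1$. Finitely many iterations give the claim.
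\end{proof}

Let $\calK=\ker_{L^2}L$. Its elements are $O(\rho^{-n/2})$ by interior estimates. By the corollary, $\calK$ is exactly the space of solutions of $Le=0$ that decay at some positive rate, and all of these are $O_\infty(\rho^{-n})$. Since the curvature term is a compact perturbation of \eqref{iso}, for $0<\delta<n-2$ the operator $L:C^{2,\gamma}_{-\delta}\to C^{0,\gamma}_{-\delta-2}$ has index zero. Its kernel is $\calK$, and integration by parts then identifies its image with $\calK^\perp$. The $L^2$-projection $\pi_0$ onto $\calK$ extends to all tensors of finite Dini norm.

\subsection{Stability and integrable deformations}

\begin{defn}\label{defn:hyp}
The metric $g_0$ is \emph{linearly stable} if $(Lk,k)\le0$ for all smooth compactly supported $k$. It has \emph{integrable deformations} if, for some $\delta>0$ and $\gamma\in(0,1)$, there is a $C^1$ map $\sigma$ from a neighborhood of $0\in\calK$ to $g_0+C^{2,\gamma}_{-\delta}$ with $\sigma(0)=g_0$, $\calM\circ\sigma=0$ and $\pi_0\circ d\sigma_0=\mathrm{id}$.
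\end{defn}

Integrability in the sense of \cite{SW26} implies this condition. We assume both properties for the rest of the paper.

\begin{lemma}\label{lem:sigma}
One can choose $\sigma$ to be a smooth map into $g_0+C^{2,\gamma}_{-3/2}$ with $\pi_0(\sigma(a)-g_0)=a$ and $d\sigma_0(a)=a$. Every solution of $\calM(g)=0$ with $\|h\|_{C^{2,\gamma}_{-3/2}}$ small then equals $\sigma(\pi_0h)$.
\end{lemma}

\begin{proof}
We may assume $\delta\le\frac32$. Choose a space $\mathcal C$ of smooth compactly supported tensors that $\pi_0$ maps isomorphically onto $\calK$. The smooth map
$$C^{2,\gamma}_{-\delta}\times\mathcal C\to C^{0,\gamma}_{-\delta-2}\times\calK,\qquad(h,c)\mapsto\big(\calM(g_0+h)-c,\ \pi_0h\big)$$
has invertible differential at the origin, and the same is true with $\frac32$ in place of $\delta$. Let $(h(a),c(a))$ be the local preimage of $(0,a)$. By uniqueness, it is the same for both weights. Integrability implies that $c(a)=0$ for all small $a$. Take $\sigma(a)=g_0+h(a)$.
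\end{proof}

\section{Bounded deformations}\label{sec:bounded}

Let $\calS$ be the space of symmetric $n\times n$ matrices commuting with $\Gamma$, and put
$$\calK^+=\{k:\ Lk=0,\ |\nabla k|=O(\rho^{-3/2})\}.$$
Any $k\in\calK^+$ has the form $k(\infty)+O(\rho^{-1/2})$ on the end, with $k(\infty)\in\calS$. If $k(\infty)=0$, then $k\in\calK$. Hence
\begin{equation}\label{dim}
\dim\calK^+\le\dim\calK+\dim\calS .
\end{equation}
Fix a compact domain $K\subset M$ on which no nonzero element of $\calK^+$ vanishes identically. Let $\Pi$ be the $L^2(K)$-orthogonal projection onto $\calK^+$.

\begin{prop}\label{prop:family}
There is a family of gauged Ricci-flat metrics $g_z$, defined for small $z=(a,A)\in\calK\oplus\calS$, with $g_{(a,0)}=\sigma(a)$ and with the following properties.
\begin{enumerate}
\item[(a)] We have $g_z-g_0=O_\infty(|z|)$. On the end, with $b=(I+A)^{-2}$,
$$g_z=g_0+(b-g_E)+O_\infty(|z|\rho^{-s})\qquad\text{for every }s<n.$$
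In particular $\nabla g_z=O_\infty(|z|\rho^{-s-1})$ for every $s<n$.
\item[(b)] If $\sup_K|h|$ is small, then there is $z$ with $\Pi(g-g_z)=0$ and $|z|\le C\sup_K|h|$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\exp$ be the exponential map of a fixed metric that equals $g_E$ far out on the end. For small $A\in\calS$ and a small vector field $X\in C^{3,\gamma}_{-1/2}$, set $f=\exp(\xi Ax+X)$. This is a proper local diffeomorphism homotopic to the identity, hence a diffeomorphism of $M$. Far out, $f(x)=x+Ax+X(x)$, and the tension field of $f:(M,g)\to(M,g_0)$ is
$$g^{ij}\big(\p_i\p_jf^m-\Gamma(g)^l_{ij}\p_lf^m+(\Gamma(g_0)^m_{pq}\circ f)\,\p_if^p\p_jf^q\big).$$
Identify $f^*TM$ with $TM$ by parallel transport for the fixed metric. The tension field is then a smooth function of $(h,A,X)\in C^{2,\gamma}_{-3/2}\times\calS\times C^{3,\gamma}_{-1/2}$ with values in $C^{1,\gamma}_{-5/2}$. It vanishes at the origin, where its $X$-derivative is $\Delta$ because $g_0$ is Ricci-flat. By \eqref{iso} and the implicit function theorem, we obtain harmonic diffeomorphisms
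$$f_z:(M,\sigma(a))\to(M,g_0),\qquad f_z=\exp(\xi Ax+X_z),$$
with $X_z\in C^{3,\gamma}_{-1/2}$ depending smoothly on $z$. Define $g_z=(f_z^{-1})^*\sigma(a)$.

The tension field of $\mathrm{id}:(M,g)\to(M,g_0)$ is $-V$, and $\sigma(a)$ is gauged Ricci-flat by Lemma \ref{lem:static}. Hence $f_{(a,0)}=\mathrm{id}$, and every $g_z$ is gauged Ricci-flat. In particular $g_z$ is smooth.

(a) We have $|g_z-g_0|\le C|z|$, so Lemma \ref{lem:local} gives $g_z-g_0=O_\infty(|z|)$. On the end put $\bar g=g_0+b-g_E$ and $k=g_z-\bar g$. Since $df_z=I+A+O(|z|\rho^{-3/2})$, we have $|k|\le C|z|\rho^{-3/2}$. Since $g_0$ has order $n$,
$$\calM(\bar g)=O_\infty(|z|\rho^{-n-2}),\qquad V(\bar g)=O_\infty(|z|\rho^{-n-1}).$$
Interior estimates for \eqref{diff} give $k=O_\infty(|z|\rho^{-3/2})$. Suppose $k=O_\infty(|z|\rho^{-s'})$ with $s'\ge\frac32$, and let $s\le\min\{s'+\frac32,n\}$. The equations $\calM(g_z)=0$ and $V(g_z)=0$ then give
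$$\Delta_bk=O_\infty(|z|\rho^{-s-2}),\qquad\beta_bk=O_\infty(|z|\rho^{-s-1}).$$
The claim follows by iterating Lemma \ref{lem:decay}.

(b) The map $z\mapsto g_z|_K\in C^0(K)$ is $C^1$. Its differential at $0$ is $(a,A)\mapsto a-\Lie_{X^A}g_0$, where $\Delta X^A=0$ and $X^A-\xi Ax\in C^{3,\gamma}_{-1/2}$. Since $L\Lie_Xg_0=\Lie_{\Delta X}g_0$, this tensor lies in $\calK^+$, and its limit at infinity is $-2A$. The differential is therefore injective, and by \eqref{dim} it maps onto $\calK^+$. Now apply the inverse function theorem to $z\mapsto\Pi(g_z-g_0)$.
\end{proof}

Next we extend each $e\in\calK$ to a cokernel element at $g_z$. A tensor of size $\rho^{-n}$ just fails to be integrable, so it matters that the leading term is a divergence. Adjoints are taken with respect to $g_0$.

\begin{prop}\label{prop:cokernel}
Let $e\in\calK$. For small $z$ there are smooth tensors $E_z=\div Y_z+Z_z$, with $E_0=e$, such that $d\calN_{g_z}^*E_z=0$ for both choices of $\calN$. As $z\to0$,
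$$E_z\to e\ \text{ in }C^2_{-n},\qquad Y_z\to Y_0\ \text{ in }C^0_{1-n},\qquad Z_z\to Z_0\ \text{ in }L^1 .$$
\end{prop}

\begin{proof}
The tensor $k_a=d\sigma_a(e)$ lies in the kernel of $d\Ric_{\sigma(a)}$ and tends to $e$ in $C^{2,\gamma}_{-3/2}$ as $a\to0$. By \eqref{iso} and perturbation, we can solve $\Delta_{\sigma(a)}W_a=-\beta_{\sigma(a)}k_a$ in $C^{3,\gamma}_{-1/2}$. Since $\beta_{g_0}e=0$, we have $W_a\to0$. The tensor $k_a+\Lie_{W_a}\sigma(a)$ is annihilated by both $d\Ric_{\sigma(a)}$ and $\beta_{\sigma(a)}$, hence by $L_{\sigma(a)}$.

Let $e_z$ be its pullback by $f_z^{-1}$. Then $L_{g_z}e_z=0$, $|e_z|\le C\rho^{-3/2}$, and $e_z\to e$ locally uniformly, hence in $C^\infty_{loc}$. Corollary \ref{cor:kernel} applies to $e_z$ uniformly in $z$. Define $E_z$ by
$$\langle F,E_z\rangle\,dV_{g_0}=\langle F,e_z\rangle_{g_z}\,dV_{g_z}\qquad\text{for all }F.$$
Since $L_{g_z}e_z=0$ and $\div_{g_z}e_z=0$, formula \eqref{lin} gives $d\calN^*_{g_z}E_z=0$.

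On the end, $E_z$ is obtained from $e_z$ by a linear map that is constant up to $O_\infty(\rho^{-3/2})$. Therefore
$$E_z=c_z^{pq}\,\p_p\p_q|x|_b^{2-n}+O_\infty(\rho^{-n-1/2})$$
uniformly in $z$, with $c_z$ normalized as in Lemma \ref{lem:decay} and hence $\Gamma$-invariant. Evaluating on $\{\rho=r\}$ gives $\limsup_{z\to0}|c_z-c_0|\le Cr^{-1/2}$ for all large $r$. So the coefficients converge, and $E_z\to e$ in $C^2_{-n}$. Put $Y_z^p=\xi\,c_z^{pq}\,\p_q|x|_b^{2-n}$. Then $Z_z=E_z-\div Y_z$ converges pointwise and is bounded by $C\rho^{-n-1/2}$, so it converges in $L^1$.
\end{proof}

\section{Scale-invariant almost-orthogonality}\label{sec:ao}

From now on we fix $\tau\in(n-1,n)$, and constants may depend on it. Given a scale $R$, write
$$\vartheta=\rho^{-1/2}+(\rho/R)^{1/2}.$$
Note that $\int_{B_R}\vartheta\rho^{-n}\le C$ independently of $R$.

\subsection{Comparison principle}

\begin{lemma}\label{lem:comparison}
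Let $g(t)$ be metrics with $|h|\le\eps_0$ on $\bar B_R\times[t',t'']$. Let $v$ be a smooth tensor with $|v|\le a_1$ everywhere and $|v|\le a_0$ on the parabolic boundary. Suppose that, for some $a_2,a_3\ge0$ and $\lambda>0$,
$$|\Box v|\le a_1\rho^{-7/2}+a_2\rho^{-5/2}+a_3\Big(\frac1{R\rho}+\frac{\lambda}{\rho(\rho+\lambda)^2}\Big).$$
Then $|v|\le a_0+C(a_1\rho^{-3/2}+a_2\rho^{-1/2}+a_3)$, with $C$ depending only on $g_0$. The same holds for time-independent $g$ and $v$, with $\p B_R$ in place of the parabolic boundary.
\end{lemma}

\begin{proof}
For $\eps_0$ small and $\rho\ge R_1$ with $R_1$ large, we have $|d\rho|_g^2\le1.1$ and $\rho\,\Delta_{g,g_0}\rho\ge n-1.1\ge2.9$. For $0<s\le\frac32$ and $\lambda'\ge0$, it follows that
$$\Box(\rho+\lambda')^{-s}\ge\frac{s\,(2.9-1.1(s+1))}{\rho(\rho+\lambda')^{s+1}}\ge\frac{s}{10\,\rho(\rho+\lambda')^{s+1}}.$$
Hence, for $C$ large, the function
$$w=a_0+C\Big(a_1\rho^{-3/2}+a_2\rho^{-1/2}+\frac{a_3R}{\rho+R}+\frac{a_3\lambda}{\rho+\lambda}\Big)$$
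satisfies $w\ge|v|$ for $\rho\le R_1$ and $\Box w\ge|\Box v|$ for $R_1\le\rho\le R$. Since $\Box|v|\le|\Box v|$ wherever $v\ne0$, the maximum principle gives $|v|\le w$.
\end{proof}

\subsection{Approximation by stationary metrics}

\begin{defn}\label{defn:controlled}
Let $R\ge1/\eps$ and $0<NR^2\le\eps$. A smooth metric $g$ on $\bar B_{4R}$ is \emph{$(\eps,N,R)$-controlled} if, for $0\le j\le5$,
\begin{align*}
&\rho^j|\nabla^jh|\le\eps,\qquad\rho^j|\nabla^jU|\le N,\qquad|h|\le NR^{2+\tau}&&\text{on }B_{4R},\\
&\rho^j|\nabla^jh|\le NR^2&&\text{on }B_{4R}\setminus B_{R/2}.
\end{align*}
It is \emph{strongly} $(\eps,N,R)$-controlled if in addition $\rho|\nabla U|\le N\vartheta$ on $B_R$.
\end{defn}

\begin{lemma}\label{lem:lipschitz}
Let $g$ be $(\eps,N,R)$-controlled, with $\eps$ sufficiently small. Choose $z$ by Proposition \ref{prop:family}(b) and put $k=g-g_z$. Then, on $B_{2R}$,
\begin{equation}\label{kest}
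\rho^{-1}|k|+|\nabla k|\le CNR,\qquad\rho|\nabla^2k|+\rho^2|\nabla^3k|\le CNR\,\vartheta .
\end{equation}
In particular,
\begin{equation}\label{gest}
\rho^j|\nabla^jg|\le C(\rho^{-\tau}+\eps\rho/R)\qquad\text{on }B_{2R},\quad1\le j\le3 .
\end{equation}
\end{lemma}

\begin{proof}
We have $|z|\le C\min\{\eps,NR^{2+\tau}\}$. By Proposition \ref{prop:family}(a), this gives
\begin{equation}\label{kouter}
|\nabla k|\le|\nabla h|+|\nabla g_z|\le CNR\qquad\text{on }B_{4R}\setminus B_{R/2}.
\end{equation}
Set
$$D=NR+\sup_{B_{4R}}\big(\rho^{-1}|k|+|\nabla k|\big),\qquad m=\min\{D,\eps/\rho\}.$$
View \eqref{diff}, with $\bar g=g_z$, as a linear elliptic system for $k$ with source $\calM(g)$. Schauder estimates at scale $\rho$ give $\rho^{j-1}|\nabla^jk|\le CD$ on $\bar B_{3R}$ for $j\le4$. Since also $\rho^j|\nabla^jk|\le C\eps$, we have $\rho^{j-1}|\nabla^jk|\le Cm$ there. Differentiating \eqref{diff} and commuting derivatives, we obtain
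\begin{equation}\label{kdiff}
\rho^j|\Delta_{g,g_0}\nabla^jk|\le C\big(D\rho^{-1-\tau}+N+m^2\big)\qquad\text{on }B_{3R},\quad j=1,2 .
\end{equation}

With $\lambda=\eps/D$ we have $m^2\le4\eps D\lambda(\rho+\lambda)^{-2}$. Apply Lemma \ref{lem:comparison} to $\nabla k$ on $B_{3R}$, and use \eqref{kouter} outside $B_{3R}$. The result is
\begin{equation}\label{kgrad}
|\nabla k|\le C\big(D\rho^{-3/2}+\eps D+NR\big)\qquad\text{on }B_{4R}.
\end{equation}
Integrating outwards from the core, we find
\begin{equation}\label{kzero}
\rho^{-1}|k|+|\nabla k|\le C\big(D\rho^{-1}+\eps D+NR\big)\qquad\text{on }B_{4R}.
\end{equation}

We claim that $D\le CNR$ when $\eps$ is small. Otherwise there is a sequence with $\eps_i\to0$, hence $R_i\to\infty$, and with $N_iR_i/D_i\to0$. By \eqref{kzero}, the supremum in the definition of $D_i$ is attained in a fixed compact set. A subsequence of $k_i/D_i$ therefore converges in $C^3_{loc}$ to a nonzero tensor $k_\infty$. Since $|\calM(g_i)|/D_i\to0$, we have $Lk_\infty=0$. Then \eqref{kgrad} shows that $k_\infty\in\calK^+$. But $\Pi k_\infty=0$, a contradiction. This proves the first half of \eqref{kest}.

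Now $m^2\le CN^2R^2\le CN$. Thus \eqref{kdiff} gives
$$|\Delta_{g,g_0}\nabla^2k|\le C\big(NR\rho^{-7/2}+NR^{1/2}\rho^{-5/2}\big)=CNR\,\vartheta\rho^{-3}\qquad\text{on }B_{3R}.$$
Also $|\nabla^2k|\le CNR/\rho$. Lemma \ref{lem:comparison} yields $|\nabla^2k|\le CNR\,\vartheta/\rho$ on $B_{3R}$. The interior gradient estimate for $\nabla^2k$ then bounds $\nabla^3k$ on $B_{2R}$. Finally, \eqref{gest} follows from $g=g_z+k$ and $NR\le\eps/R$.
\end{proof}

\subsection{Almost-orthogonality}

The following result replaces \cite[Theorem 5.4]{SW26} in our argument. It is linear in $N$, and it does not require $U$ to decay between the core and the scale $R$.

\begin{thm}[Scale-invariant almost-orthogonality]\label{thm:ao}
Given $e\in\calK$ and $\kappa>0$, there is $\eps>0$ such that every strongly $(\eps,N,R)$-controlled metric satisfies
$$\Big|\int_M\chi_R\,\big\langle\calN(g)-d\calN_{g_0}h,\ e\big\rangle\Big|\le\kappa N .$$
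\end{thm}

\begin{proof}
Let $z$ and $k$ be as in Lemma \ref{lem:lipschitz}, and let $E_z$ be as in Proposition \ref{prop:cokernel}. We write $o(1)$ for quantities that tend to zero with $\eps$, uniformly in $g$, $N$ and $R$.

Suppose that $|F|\le\Lambda$ and $\rho|\nabla F|\le\Lambda\vartheta$ on $B_R$. Then $\int|\nabla(\chi_RF)|\rho^{1-n}\le C\Lambda$. Integrating by parts in $E_z=\div Y_z+Z_z$, we get
\begin{equation}\label{pairing}
|(\chi_RF,E_z)|\le C\Lambda,\qquad|(\chi_RF,E_z-e)|\le o(1)\Lambda .
\end{equation}
This applies to $F=\calN(g)$ with $\Lambda=N$. By \eqref{taylor} and \eqref{kest}, it also applies to $F=\calN(g)-d\calN_{g_z}k$ with $\Lambda=CN^2R^2\le C\eps N$. Therefore
$$(\chi_R\calN(g),e)=(\chi_R\calN(g),E_z)+o(1)N=\big(k,\,d\calN_{g_z}^*(\chi_RE_z)\big)+o(1)N .$$

The tensors $d\calN_{g_z}^*(\chi_RE_z)$ and $d\calN_{g_0}^*(\chi_Re)$ are supported in $B_R\setminus B_{R/2}$. They differ there by $o(1)R^{-n-2}$, while $|k|\le CNR^2$. Hence
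$$(\chi_R\calN(g),e)=(\chi_R\,d\calN_{g_0}k,e)+o(1)N .$$

It remains to replace $k$ by $h=k+(g_z-g_0)$. Put $F=d\calN_{g_0}(g_z-g_0)$ and choose $s\in(\tau,n)$. By Proposition \ref{prop:family}(a), $|F|\le C|z|\rho^{-2-s}$. Since $g_z-g_0$ is bounded,
$$(F,e)=\lim_{r\to\infty}\big(g_z-g_0,\,d\calN_{g_0}^*(\chi_re)\big)=0 .$$
Consequently
$$|(\chi_RF,e)|=|((1-\chi_R)F,e)|\le C|z|R^{-2-s}\le CNR^{\tau-s}=o(1)N .\qedhere$$
\end{proof}

\subsection{The DeTurck vector field}

The bound $|V|\le CNR$ that follows from \eqref{kest} would be integrable along the flow only for $\ell>1$. The group $\Gamma$ gives a better one.

\begin{lemma}\label{lem:V}
If $g$ is strongly $(\eps,N,R)$-controlled and $\eps$ is sufficiently small, then $|V|\le CN\rho$ on $B_R$.
\end{lemma}

\begin{proof}
Let $D=\sup_{B_R}|V|/\rho$. By \eqref{Veq} and \eqref{gest},
$$|(\nabla^g)^2V|\le CN\vartheta/\rho+CD(\rho^{-1-\tau}+\eps/R)\qquad\text{on }B_R .$$
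On $\p B_R$ we have $|\nabla^gV|\le CN$. Integrating inwards along coordinate rays gives
$$|\nabla^gV|\le CN+CD(\rho^{-\tau}+\eps)\qquad\text{for }R_0<\rho\le R .$$
By \eqref{gest}, the coordinate derivative $\p V$ obeys the same bound. The mean of $V$ over a coordinate sphere is fixed by $\Gamma$, so it vanishes. Therefore
$$|V|/\rho\le CN+CD(\rho^{-\tau}+\eps)\qquad\text{for }R_0<\rho\le R .$$

Let $R_0<R_1<R$. By \eqref{Veq}, $|\Delta_gV|\le CN$. The maximum principle with the barrier \eqref{phi} gives $\sup_{B_{R_1}}|V|\le C\sup_{\p B_{R_1}}|V|+C(R_1)N$. Altogether,
$$D\le C(R_1)N+CD(R_1^{1-\tau}+\eps R_1).$$
Choose $R_1$ large and then $\eps$ small to absorb the last term.
\end{proof}

\section{Parabolic estimates}\label{sec:parabolic}

\subsection{Liouville theorem}

The following is a version of \cite[Proposition 5.2]{BK17}; see also \cite{DO24,SW26}. It is the only place where linear stability is used.

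\begin{lemma}\label{lem:liouville}
If $\p_tf=Lf$ on $M\times(-\infty,0]$ and $|f|\le C\rho^{-3/2}$, then $f$ is independent of time and belongs to $\calK$.
\end{lemma}

\begin{proof}
We have $(\p_t-\Delta)|f|\le C\rho^{-n-2}$. Apply Duhamel's formula from an initial time tending to $-\infty$. By Lemma \ref{lem:gauss}(b),(d), we get $|f|\le C\rho^{2-n}$. Hence $f=O_\infty(\rho^{2-n})$ uniformly in time, which justifies the following integrations by parts. The function $I(t)=(f,Lf)$ is bounded, and
$$I'=2\|\p_tf\|_{L^2}^2\ge0,\qquad I''=4(\p_tf,L\p_tf)\le0 .$$
A bounded, nondecreasing, concave function on $(-\infty,0]$ is constant. Thus $Lf=\p_tf=0$.
\end{proof}

\subsection{Estimates on the neck}

For a flow on $P_R$, define
$$\calE_R=R^{-n-4}\int_{P_R}|h|+R^{-2-\tau}\sup_{P_R}|h| .$$

\begin{prop}\label{prop:neck}
Let $\eps$ be sufficiently small, and let $\eps\le\kappa\le1$, $R\ge1/\eps$ and $0<NR^2\le\eps$. Let $g$ be a flow on $P_{8R}$ with
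$$|h|\le\eps,\qquad|U|\le N,\qquad\calE_{8R}\le\kappa^{n+4}N .$$
Then $g(0)$ is strongly $(C\eps,CN,R)$-controlled, and on $P_R$ we have
\begin{equation}\label{neck}
|U|\le CN(\rho^{-3/2}+\kappa),\qquad\rho|\nabla U|\le CN\big(\rho^{-1/2}+\kappa(\rho/R)^{1/2}\big).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:local} with $r=c_0\rho(x)$ at the points of $P_{4R}$. It shows that $g(t)$ is $(C\eps,CN,R)$-controlled for $-2R^2\le t\le0$, and that
\begin{equation}\label{Usmall}
\rho^j|\nabla^jU|\le C_jN\min\{1,(\kappa R/\rho)^{n+4}\}\le C_jN\min\{1,\kappa R/\rho\}.
\end{equation}
Insert \eqref{gest} into \eqref{Ueq} and its first derivative. For $j=0,1$, this gives
$$\rho^{j+2}|\Box\nabla^jU|\le CN(\rho^{-\tau}+\eps\rho/R)\qquad\text{on }B_{2R}\times[-2R^2,0].$$
The cutoff $\zeta=\chi_{2R}\cdot\chi(-t/2R^2)$ equals $1$ on $P_R$ and vanishes on the parabolic boundary of this cylinder. By \eqref{Usmall},
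$$|\Box(\zeta\nabla^jU)-\zeta\,\Box\nabla^jU|\le CR^{-2}\big(|\nabla^jU|+\rho|\nabla^{j+1}U|\big)\le C\kappa NR^{-1}\rho^{-1-j}.$$
Hence
$$|\Box(\zeta U)|\le CN\Big(\rho^{-7/2}+\frac{\kappa}{R\rho}\Big),\qquad
|\Box(\zeta\nabla U)|\le CN\big(\rho^{-7/2}+\kappa R^{-1/2}\rho^{-5/2}\big).$$
Lemma \ref{lem:comparison} now gives \eqref{neck}, which includes the remaining condition of Definition \ref{defn:controlled}.
\end{proof}

\subsection{The interior estimate at large scales}

\begin{thm}\label{thm:interior}
There are $\eps_1>0$ and $C>0$ such that, for every $R>0$, every smooth flow on $\bar P_R$ with $|h|\le\eps_1$ satisfies
$$\sup_{P_{R/2}}\big(|\p_tg|+|\Ric(g)|\big)\le C\,\calE_R .$$
\end{thm}

\begin{proof}
Let $d(x,t)=\min\{R-\rho(x),R-\sqrt{-t}\}$. It suffices to prove that $d^{n+4}|U|\le CR^{n+4}\calE_R$ on $P_R$. Suppose this fails. Then there are flows $g_i$ on $\bar P_{R_i'}$ with $\eps_i:=\sup|h_i|\to0$ such that, at a maximum point $(x_i,t_i)$ of $d^{n+4}|U_i|$, the values $d_i=d(x_i,t_i)$ and $N_i=|U_i(x_i,t_i)|$ satisfy
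\begin{equation}\label{contra}
d_i^{n+4}N_i>i\Big(\int_{P_{R_i'}}|h_i|+(R_i')^{n+2-\tau}\eps_i\Big).
\end{equation}

\smallskip
\noindent\textbf{Step 1: choice of scale.} Let $r_i=\min\{d_i/4,\ \eps_i^{1/4}N_i^{-1/2}\}$ and $Q_i=P(x_i,t_i,r_i)$. On $Q_i$ we have $d\ge d_i/2$, so $|U_i|\le2^{n+4}N_i$. Moreover, $N_ir_i^2\to0$ and
\begin{equation}\label{smallE}
r_i^{-n-4}\int_{Q_i}|h_i|=o(N_i).
\end{equation}
Indeed, if $r_i=d_i/4$, this follows from \eqref{contra}. Otherwise the left side is at most $C\eps_ir_i^{-2}=C\eps_i^{1/2}N_i$.

Lemma \ref{lem:local} at the scale $s_i=\min\{r_i,c_0\rho(x_i)\}$ now gives $N_i\le(r_i/s_i)^{n+4}\,o(N_i)$. Hence $\rho(x_i)/r_i\to0$. In particular $r_i\to\infty$, and $B_{r_i/2}\subset B(x_i,r_i)$ for large $i$. The same two cases as above now show that $r_i^{-2-\tau}\eps_i=o(N_i)$.

Translate time so that $t_i=0$, and put $R_i=r_i/16$. We have obtained flows on $P_{8R_i}$ with
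$$R_i\to\infty,\qquad|U_i|\le2^{n+4}N_i,\qquad N_iR_i^2\to0,\qquad\calE_{8R_i}=o(N_i),\qquad\rho(x_i)=o(R_i).$$

\smallskip
\noindent\textbf{Step 2: the limit.} Proposition \ref{prop:neck} applies with $N=2^{n+4}N_i$ and $\eps=\kappa=\kappa_i$, for some $\kappa_i\to0$. Since $|U_i(x_i,0)|=N_i$, the first estimate in \eqref{neck} shows that $\rho(x_i)$ is bounded. By Lemma \ref{lem:local}, a subsequence of $U_i/N_i$ converges in $C^\infty_{loc}(M\times(-\infty,0])$ to a nonzero pair of tensors. By \eqref{Ueq} and \eqref{neck}, Lemma \ref{lem:liouville} applies to both of them. Thus, for one of the two choices of $\calN$,
$$F_i:=N_i^{-1}\chi_{R_i}\,\calN(g_i(0))\to e\quad\text{in }C^\infty_{loc},\qquad0\ne e\in\calK .$$

\smallskip
\noindent\textbf{Step 3: the contradiction.} By \eqref{neck}, $|F_i|\le C$ and
$$\int_{\{\rho>r\}}|\nabla F_i|\,\rho^{1-n}\le C(r^{-1/2}+\kappa_i)\qquad\text{for every }r\ge1 .$$
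Writing $e=\div Y_0+Z_0$, we may therefore pass to the limit in
$$(F_i,e)=-(\nabla F_i,Y_0)+(F_i,Z_0)\ \longrightarrow\ -(\nabla e,Y_0)+(e,Z_0)=\|e\|_{L^2}^2>0 .$$
On the other hand, Theorem \ref{thm:ao} gives
$$(F_i,e)=N_i^{-1}\big(h_i(0),\,d\calN_{g_0}^*(\chi_{R_i}e)\big)+o(1).$$
The tensor $d\calN_{g_0}^*(\chi_{R_i}e)$ is $O(R_i^{-n-2})$ and is supported in $B_{R_i}\setminus B_{R_i/2}$. On that annulus, Lemma \ref{lem:local} gives $|h_i(0)|\le CR_i^2\,\calE_{8R_i}=o(N_iR_i^2)$. So $(F_i,e)\to0$, a contradiction.
\end{proof}

\begin{cor}\label{cor:interior}
After decreasing $\eps_1\le\eps_0$, the following holds. Let $g\not\equiv g_0$ be a smooth flow on $\bar P_{16R}$ with $|h|\le\eps\le\eps_1$ and $R\ge1/\eps$, and put $N=\calE_{16R}$. Then $g(0)$ is strongly $(C\eps,C'N,R)$-controlled, and at time $0$,
$$\rho^j|\nabla^jU|+\rho^{j-1}|\nabla^jV|\le C_jN\qquad\text{on }B_{R/2},\quad j\ge0 .$$
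\end{cor}

\begin{proof}
We have $NR^2\le C\eps$ and $\calE_{8R}\le CN$, and Theorem \ref{thm:interior} gives $|U|\le CN$ on $P_{8R}$. Apply Proposition \ref{prop:neck} with $\kappa=1$, and then Lemma \ref{lem:V}. The higher derivatives are bounded by Lemma \ref{lem:local} and by elliptic estimates for the equation in \eqref{Veq}.
\end{proof}

\section{Dini stability}\label{sec:dini}

\subsection{Stability of Ricci-DeTurck flow}

To use Theorem \ref{thm:interior} we need to bound $|h|$ on average, which can be done with scalar heat kernels. Let $\calG_t$ be the Gaussian operator \eqref{Gdef}, and put $\calP=\p_t-\nabla_p(g^{pq}\nabla_q\,\cdot\,)$.

\begin{lemma}\label{lem:duhamel}
Let $g$ be a flow on $M\times[0,T]$ with $|h|\le\eps_0$. Let $a\in\calK$ be small and put $k=g-\sigma(a)$. Then
$$|k(t)|\le C\,\calG_t|k(0)|+C\int_0^t\calG_{t-s}\Big(\rho^{-1-\tau}\big(|k|+|a||\nabla k|\big)(s)\Big)\,ds .$$
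\end{lemma}

\begin{proof}
Put $F=\rho^{-1-\tau}(|k|+|a||\nabla k|)$. By \eqref{diff} and Proposition \ref{prop:family}(a), $|\calP k|\le C_1(|\nabla k|^2+F)$. For $\eta>0$ let
$$w=\sqrt{|k|^2+\eta^2}+2C_1|k|^2 .$$
As a function of $k$, this has Hessian at least $4C_1$. Its gradient has norm at most $2$, because we may assume $|k|\le1/(4C_1)$. Since $g^{-1}\ge\frac12g_0^{-1}$, we get
$$\calP w\le2C_1(|\nabla k|^2+F)-2C_1|\nabla k|^2=2C_1F .$$
Apply \eqref{duhamel} on $[t',t]$, and let $t'\to0$ and $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dini}, first part]
Suppose the flow exists on $[0,T]$, with $S:=\sup_{M\times[0,T]}|h|\le\eps_1$. Take $a=0$ in Lemma \ref{lem:duhamel}. Gr\"onwall's inequality gives $\|h(t)\|_{L^\infty}\le Ce^{Ct}\eps$, and Lemma \ref{lem:gauss}(d) gives
\begin{equation}\label{hbound}
|h(t)|\le C\,\calG_t|h(0)|+CS\rho^{2-n}.
\end{equation}

Put $R(t)=\sqrt t/32$ and $t_0=(32/\eps_1)^2$. For $t\ge t_0$, let $N(t)$ be the quantity $\calE_{16R(t)}$ for the cylinder $B_{\sqrt t/2}\times(\frac34t,t]$. By Corollary \ref{cor:interior},
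\begin{equation}\label{inner}
\rho^j|\nabla^jU|+\rho^{j-1}|\nabla^jV|\le C_jN(t)\qquad\text{on }B_{R(t)/2}\text{ at time }t .
\end{equation}
From \eqref{hbound} we get
\begin{equation}\label{Nbound}
N(t)\le Ct^{-1-n/2}\int_Me^{-c\rho^2/t}|h(0)|+CSt^{-n/2}.
\end{equation}
The Dini norm now enters through the identity $\int_0^\infty t^{-1-n/2}e^{-c\rho^2/t}\,dt=C\rho^{-n}$. For $t_0\le t_1\le T$, it gives
\begin{equation}\label{Nint}
\int_{t_1}^TN(t)\,dt\le C\eps+CSt_1^{1-n/2}.
\end{equation}

On $B_{R(t_1)/2}$, integrate $|\p_tg|\le CN(t)$ from time $t_1$. Outside this set, use \eqref{hbound}. We obtain
$$S\le Ce^{Ct_1}\eps+CSt_1^{1-n/2},$$
and this also holds if $T<t_1$. Fix $t_1$ so large that the last term can be absorbed. Then $S\le C\eps$, with $C$ independent of $T$. If $\eps$ is small, short-time existence extends the flow by a definite amount of time while keeping $|h|\le\eps_1$. By induction, the flow exists for all time and $|h|\le C\eps$.

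Now $\int_{t_0}^\infty N\,dt\le C\eps$. By \eqref{inner}, $g(t)$ converges in $C^\infty_{loc}$ to a metric $g_\infty$ with $U=0$ and $V=0$. By dominated convergence, $\calG_t|h(0)|\to0$ pointwise. So \eqref{hbound} and Lemma \ref{lem:local} give $g_\infty-g_0=O_\infty(\eps\rho^{2-n})$. By Lemma \ref{lem:sigma},
\begin{equation}\label{limit}
g_\infty=\sigma(a_\infty),\qquad a_\infty=\pi_0(g_\infty-g_0),\qquad|a_\infty|\le C\eps .\qedhere
\end{equation}
\end{proof}

\subsection{Stability of Ricci flow}

Away from the core, Lemma \ref{lem:local} applies at the scale $c_0R(t)/2$. For $t\ge t_0$ it gives
\begin{equation}\label{outer}
t|U|+\sqrt t\,|V|\le C\sup_{\{\rho\ge R(t)/4\}\times[t/2,t]}|h|\qquad\text{on }M\setminus B_{R(t)/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dini}, second part]
Define $\theta_t$ by $\p_t\theta_t=-V\circ\theta_t$ and $\theta_1=\mathrm{id}$. Then $\theta_t^*g(t)$ is a Ricci flow. Since $N(t)\le C\eps/t$, the estimates \eqref{inner} and \eqref{outer} give $|V|\le C\eps t^{-1/2}$ on $M$ for $t\ge t_0$. Hence $\rho(\theta_tx)\le\rho(\theta_{t_0}x)+C\eps\sqrt t$. If $\eps$ is small, the trajectories starting in any given compact set therefore lie in $B_{R(t)/2}$ for all large $t$.

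In that region, \eqref{inner} gives $|\frac{d}{dt}\log\rho(\theta_tx)|\le CN(t)$. So $\rho$ changes by at most a fixed factor $C_2$ while a trajectory stays there. The trajectories thus remain in a compact set, on which every derivative of $V$ is integrable in time. By Gr\"onwall's inequality, $\theta_t$ converges in $C^\infty_{loc}$ to a local diffeomorphism $\theta_\infty$. It is injective because every $\theta_t$ is.

To see that it is surjective, take $r\ge1$ and choose $s\ge t_0$ with $R(s)/2>C_2r$. Following trajectories backwards shows that $\theta_t^{-1}(B_r)\subset\theta_s^{-1}(\bar B_{C_2r})$ for all $t\ge s$. This set is compact and independent of $t$, so $B_r\subset\theta_\infty(M)$.
\end{proof}

\section{\texorpdfstring{$C^{2,\gamma}_{-\ell}$- and $L^p$-stability}{H\"older and Lp stability}}\label{sec:rates}

In this section $0<\ell<n$, and we choose $\tau\in(n-1,n)$ with $\tau>\ell$.

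\begin{prop}\label{prop:rates}
In the situation of Theorem \ref{thm:dini}, suppose also that $\calG_t|h(0)|\le\eps t^{-\ell/2}$ for all $t>0$. Then there is $\nu\in(\ell,n)$ such that
\begin{equation}\label{hnu}
|h(t)|\le C\,\calG_t|h(0)|+C\eps\rho^{-\nu}\qquad(t>0).
\end{equation}
Moreover, $N(t)\le C\eps t^{-1-\ell/2}$ for $t\ge t_0$, and \eqref{main:rate} holds.
\end{prop}

\begin{proof}
Suppose that \eqref{hnu} holds for some $\nu\in(0,n)$, and let $m=\min\{\ell,\nu\}$. The definition of $N(t)$, together with \eqref{inner} and \eqref{outer}, gives
$$N(t)+\sup_M|U(t)|\le C\eps t^{-1-m/2}\qquad(t\ge t_0).$$
Put $k=g-g_\infty$. Integrating in time gives $|k|\le C\eps(1+t)^{-m/2}$. By Lemma \ref{lem:local},
\begin{equation}\label{km}
|\nabla^jk|\le C_j\eps\min\{t,1\}^{-j/2}(1+t)^{-m/2}\qquad(t>0).
\end{equation}
So it suffices to prove \eqref{hnu} for some $\nu>\ell$. By \eqref{hbound} it holds with $\nu=n-2$, which settles the case $\ell<n-2$.

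If $\ell\ge n-2$, then \eqref{km} holds with $m=n-2\ge2$. Put $\alpha=(\tau+2-n)/2\in(\frac12,1)$. Then $|k|+|\nabla k|\le C\eps t^{-\alpha}$ for all $t>0$. By \eqref{limit} we may apply Lemma \ref{lem:duhamel} with $a=a_\infty$. Lemma \ref{lem:gauss}(d) then gives
$$|k(t)|\le C\,\calG_t|k(0)|+C\eps\rho^{2-n-2\alpha}=C\,\calG_t|k(0)|+C\eps\rho^{-\tau}.$$
By Proposition \ref{prop:family}(a), $|h-k|=|g_\infty-g_0|\le C\eps\rho^{-\tau}$. By Lemma \ref{lem:gauss}(b), $\calG_t\rho^{-\tau}\le C\rho^{-\tau}$. Hence \eqref{hnu} holds with $\nu=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
We have $\|h(0)\|_{\calD}\le C\eps$, and Lemma \ref{lem:gauss}(b) gives $\calG_t|h(0)|\le C\eps(\rho^2+t)^{-\ell/2}$. So Theorem \ref{thm:dini} and Proposition \ref{prop:rates} apply. They give global existence, the diffeomorphisms $\theta_t$, the rate \eqref{main:rate}, and $|h|\le C\eps\rho^{-\ell}$.

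We now use the weighted Schauder estimate \cite[Lemma A.3]{SW26}. It states that for a flow on $M\times[0,T]$ and any $\ell\ge0$,
$$\sup_{[0,T]}\|h(t)\|_{C^{2,\gamma}_{-\ell}}\le C\Big(\|h(0)\|_{C^{2,\gamma}_{-\ell}}+\sup_{[0,T]}\|h(t)\|_{C^0_{-\ell}}\Big)$$
whenever the bracket is small, with constants independent of $T$. This proves \eqref{main:holder}.

It remains to estimate $\theta_\infty^*g_\infty$. Let $\|\cdot\|_x$ denote the scale-invariant $C^{0,\gamma}$ norm on $B(x,c_0\rho(x))$. For $t\ge1$ we have
$$\|\Ric(g(t))\|_x+\|\nabla V\|_x+\rho(x)^{-1}\|V\|_x\le C\eps\,(\rho(x)^2+t)^{-1-\ell/2}.$$
This follows from \eqref{main:holder} if $t\le t_0$ or $\rho(x)\ge R(t)/4$, and from \eqref{inner} otherwise. The time integral of the right side is at most $C\eps\rho(x)^{-\ell}$. By Gr\"onwall's inequality, $\theta_t$ moves $x$ a distance of at most $C\eps\rho(x)$, and $\|d\theta_t\|_x\le C$. So $\theta_t^*\Ric(g(t))$ obeys the same bound as $\Ric(g(t))$. The claim follows from
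$$\theta_\infty^*g_\infty-g_0=h(1)-2\int_1^\infty\theta_t^*\Ric(g(t))\,dt .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
Since $p<\infty$, H\"older's inequality gives $\|h(0)\|_{\calD}\le C\eps$. By Lemma \ref{lem:gauss}(a), Proposition \ref{prop:rates} applies with $\ell=n/p$. Since $\nu>n/p$, we have $\rho^{-\nu}\in L^p$, and \eqref{hnu} gives \eqref{main:Lp}. Letting $t\to\infty$ in \eqref{hnu} shows that $|g_\infty-g_0|\le C\eps\rho^{-\nu}$. Together with \eqref{main:rate}, this yields
$$|g(t)-g_\infty|\le C\,\calG_t|h(0)|+C\eps\min\{\rho^{-\nu},t^{-\ell/2}\}\qquad(t\ge1).$$
Both terms tend to zero in $L^p$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{The limit to first order}

\begin{prop}\label{prop:firstorder}
For smooth, compactly supported initial perturbations,
$$|a_\infty-\pi_0h(0)|=o\big(\|h(0)\|_{\calD}\big)\qquad\text{as }\|h(0)\|_{\calD}\to0,$$
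uniformly in $h(0)$.
\end{prop}

\begin{proof}
Let $\eps=\|h(0)\|_{\calD}$, and fix $e\in\calK$ and $\kappa>0$. By \eqref{hbound}, $|h|\le C'\rho^{2-n}$ for all time, where $C'$ depends on $h(0)$. By Lemma \ref{lem:local}, the derivatives of $h$ also decay like $\rho^{2-n}$ at positive times. This justifies the integrations by parts below, and it shows that $(h(t),e)\to(a_\infty,e)$. Since $(Lh,e)=0$, we obtain
$$(a_\infty-\pi_0h(0),e)=\int_0^\infty(Q,e)\,dt,$$
where
$$Q=\calM(g)-Lh=\nabla_p\big((g^{pq}-g_0^{pq})\nabla_qh\big)+\nabla h*\nabla h+\Rm*h*h .$$

By Corollary \ref{cor:interior} and Theorem \ref{thm:ao}, there is $t_2=t_2(\kappa)\ge t_0$ such that $|(\chi_{R(t)}Q,e)|\le\kappa N(t)$ for $t\ge t_2$, provided $\eps$ is small depending on $\kappa$. By \eqref{Nint}, this part of the integral contributes at most $C\kappa\eps$.

The remaining part is $\int_0^\infty(\psi Q,e)\,dt$, where $\psi=1$ for $t<t_2$ and $\psi=1-\chi_{R(t)}$ for $t\ge t_2$. We have $|\nabla\psi|\le C/\rho$, and $\psi$ is supported in $\{t\le\Lambda\rho^2\}$, where $\Lambda=\max\{t_2,64^2\}$. After an integration by parts, this part is bounded by $CJ$, where
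$$J=\iint_{\{t\le\Lambda\rho^2\}}\big(|\nabla h|^2+\rho^{-2}|h|^2\big)\rho^{-n}.$$
By \eqref{Mform}, $\calP|h|^2\le-|\nabla h|^2+C\rho^{-2}|h|^2$. Multiply this by $\rho^{-n}\chi(t/2\Lambda\rho^2)^2$, which is nonincreasing in $t$, and integrate. Using $|h|\le C\eps$, we get
$$J\le C\int_M|h(0)|^2\rho^{-n}+C\iint_{\{t\le2\Lambda\rho^2\}}|h|^2\rho^{-n-2}
\le C\eps^2+C_\Lambda\,\eps\int_0^\infty\!\!\int_M\frac{|h|}{(\rho^2+t)^{n/2+1}}.$$
By \eqref{hbound}, the symmetry of $\calG_t$, and Lemma \ref{lem:gauss}(c), the last integral is at most
$$C\int_M\big(|h(0)|+\eps\rho^{2-n}\big)\rho^{-n}\le C\eps .$$
Thus $|(a_\infty-\pi_0h(0),e)|\le C\kappa\eps+C_\Lambda\eps^2$. Since $\kappa$ was arbitrary and $\calK$ is finite-dimensional, the proposition follows.
\end{proof}

\subsection{The scaling deformation}

We use the following kernel element, introduced in dimension four by Biquard-Hein \cite{BH23}. Since $\Delta\rho^2-2n=O_\infty(\rho^{-n})$, by \eqref{iso} there is a function $u=\rho^2+O_\infty(\rho^{-1})$ with $\Delta u=2n$. Put
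$$e_*=\nabla^2u-2g_0=\tfrac12\Lie_{\nabla u}g_0-2g_0 .$$
Then $Le_*=\nabla^2\Delta u=0$ and $e_*=O(\rho^{-3})$, so $e_*\in\calK$.

Let $x_0$ be a maximum point of $|\Rm|$. At $x_0$ the Lie derivative does not contribute to the variation of $|\Rm|^2$. Hence
\begin{equation}\label{curvvar}
\frac{d}{ds}\Big|_{s=0}|\Rm(g_0+se_*)|^2_{g_0+se_*}(x_0)=4|\Rm|^2(x_0)>0 .
\end{equation}
In particular $e_*\ne0$. Every $e\in\calK$ is trace-free and divergence-free, so $\langle e_*,e\rangle=\div(e(\nabla u,\cdot))$. Integrating over $B_r$ gives
\begin{equation}\label{flux}
2r\int_{\p B_r}\frac{e(\nabla\rho,\nabla\rho)}{|\nabla\rho|}=(e_*,e)+O(r^{-3})\qquad(r\to\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) Let $s>0$ be small. Since $\int\omega\frac{dr}{r}$ diverges, there are functions $\varphi_i\in C_c^\infty((i,\infty))$ with
$$0\le\varphi_i\le\frac{\omega}{4i},\qquad\int\varphi_i(r)\frac{dr}{r}=2s .$$
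Set $h_i=\varphi_i(\rho)\,d\rho\otimes d\rho$. Then $|h_i|\le\omega(\rho)/i$, and $\|h_i\|_{\calD}\le Cs$ for large $i$. So Theorem \ref{thm:dini} applies. By the coarea formula and \eqref{flux}, $(h_i,e)\to s(e_*,e)$ for every $e\in\calK$. In other words, $\pi_0h_i\to se_*$.

Proposition \ref{prop:firstorder} and Lemma \ref{lem:sigma} now give
$$\limsup_{i\to\infty}\|g_{i,\infty}-g_0-se_*\|_{C^2}=o(s)\qquad\text{as }s\to0,$$
uniformly in $\omega$ and in the choice of $\varphi_i$. Fix $s$ sufficiently small. By \eqref{curvvar}, for all large $i$,
$$|\Rm(g_{i,\infty})|_{g_{i,\infty}}(x_0)\ge(1+s)|\Rm|(x_0).$$
Discard finitely many terms and take $c=s$.

If $\omega\equiv1$, we may take $\varphi_i(r)=\frac{2s}{i}\varphi\big(\frac{\log r}{i}\big)$, where $\varphi\in C_c^\infty((1,2))$ is nonnegative with integral one. Then $\|h_i\|_{C^j_0}\le C_j/i$ for every $j$.

(b) Suppose that \eqref{main:holder} holds for some $\ell\ge n$, and take $h(0)=s\rho^{-\ell}g_0$. As $s\to0$, a subsequence of $h/s$ converges to a solution of $\p_tf=Lf$ with $f(0)=\rho^{-\ell}g_0$ and $|f|\le C\rho^{-\ell}$. Its trace is a bounded solution of the scalar heat equation. By the Gaussian lower bound of Li-Yau \cite{LY86},
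$$\tr f\ge c\,t^{-n/2}\int_{B_{\sqrt t}}\rho^{-\ell}\qquad\text{on }\p B_{\sqrt t}$$
for large $t$. The right side is not $O(t^{-\ell/2})$, a contradiction.

Finally, suppose that \eqref{main:Lp} holds for $p=1$. Take $h(0)=sv$, where $v$ is smooth and compactly supported with $\pi_0v=e_*$. By Proposition \ref{prop:firstorder}, $(g_\infty-g_0)/s\to e_*$ pointwise as $s\to0$. Two applications of Fatou's lemma give $e_*\in L^1$. But \eqref{flux} with $e=e_*$ shows that $\int_{\p B_r}|e_*|\ge c/r$ for large $r$, a contradiction.
\end{proof}

\appendix

\section{Gaussian estimates on an ALE space}

Since $g_0$ is Ricci-flat with Euclidean volume growth, it satisfies the Euclidean Sobolev inequality, and the volume of $B(x,r)$ is comparable to $r^n$. Let $g(t)$ be metrics with $\frac12g_0\le g(t)\le2g_0$. Aronson's upper bound \cite{Aro67}, in the setting of \cite{Stu95}, says that the fundamental solution of $\calP=\p_t-\nabla_p(g^{pq}\nabla_q\,\cdot\,)$ is at most
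$$C(t-s)^{-n/2}\exp\big(-c_1d(x,y)^2/(t-s)\big),$$
where $C$ and $c_1>0$ depend only on $g_0$. Define
\begin{equation}\label{Gdef}
\calG_tf(x)=t^{-n/2}\int_Me^{-c_1d(x,y)^2/t}f(y)\,dV(y).
\end{equation}
Suppose that $g$ has bounded derivatives on $M\times[t',t]$, and that $w,F\ge0$ are bounded with $\calP w\le F$. The maximum principle then gives
\begin{equation}\label{duhamel}
w(t)\le C\,\calG_{t-t'}w(t')+C\int_{t'}^t\calG_{t-s}F(s)\,ds .
\end{equation}

\begin{lemma}\label{lem:gauss}
The following hold for all $t>0$.
\begin{enumerate}
\item[(a)] For $1\le p\le\infty$, we have $\|\calG_tf\|_{L^p}\le C\|f\|_{L^p}$ and $\|\calG_tf\|_{L^\infty}\le Ct^{-n/2p}\|f\|_{L^p}$. If $1<p<\infty$ and $f\in L^p$, then $\|\calG_tf\|_{L^p}\to0$ as $t\to\infty$.
\item[(b)] For $0\le\beta\ne n$, we have $\calG_t\rho^{-\beta}\le C(\rho^2+t)^{-\min\{\beta,n\}/2}$.
\item[(c)] For $\beta\ge0$, we have $\calG_t\big((\rho^2+t)^{-\beta}\big)\le C(\rho^2+t)^{-\beta}$.
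\item[(d)] For $\beta>n$ and $0\le\alpha<1$, we have $\int_0^ts^{-\alpha}\,\calG_{t-s}\rho^{-\beta}\,ds\le C\rho^{2-n-2\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel is symmetric, is bounded by $t^{-n/2}$, and has bounded integral in each variable. This gives both inequalities. The limit holds for $f\in L^1\cap L^p$ by interpolation, and in general by density.

(b) Let $\Lambda^2=\rho(x)^2+t$. The region $\{\rho(y)\ge\Lambda/4\}$ contributes at most $C\Lambda^{-\beta}$. On its complement, either $t\ge\Lambda^2/2$ or $d(x,y)\ge\Lambda/8$. In both cases the kernel is at most $C\Lambda^{-n}$. Finally, $\int_{B_\Lambda}\rho^{-\beta}\le C\Lambda^{\max\{n-\beta,0\}}$.

(c) We have $\rho(x)^2+t\le C(\rho(y)^2+t)(1+d(x,y)^2/t)$, and the Gaussian absorbs any power of the last factor.

(d) By (b), the integrand is at most $Cs^{-\alpha}(\rho^2+t-s)^{-n/2}$. Bound this by $Cs^{-\alpha}\rho^{-n}$ for $s\le\rho^2$, and by $C\rho^{-2\alpha}(\rho^2+t-s)^{-n/2}$ for $s\ge\rho^2$. Each part integrates to at most $C\rho^{2-n-2\alpha}$.
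\end{proof}

\end{document}
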